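\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,palatino}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lmax}{\lambda_{\max}}

\title{Trickle-Down Thresholds Are Computational Thresholds,\\
with a Dichotomy for Counting Maximal Chains of Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leake, Lindberg and Oveis Gharan proved that the down-up walk on a connected path complex mixes rapidly when all links of co-dimension 2 have second eigenvalue at most $1/2$. We show that no polynomial-time algorithm can improve this constant unless $\mathsf{NP}=\mathsf{RP}$. With $d$ parts, the transition occurs exactly at $1/(2\cos\frac{\pi}{d+1})$. For general partite complexes it occurs when the matrix of top-link bounds has spectral radius 1.

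We also find the limits of the applications to lattices. Weighted linear extensions of an $N$-element poset have an FPRAS if the external field grows by a factor of at most $1+2/N^2$ along each cover relation, and approximation is NP-hard at $1+N^{-2+\delta}$. For a fixed finite lattice $\cL$, counting maximal chains in sublattices of $\cL^N$ has an FPRAS if $\cL$ is distributive, and is otherwise NP-hard to approximate within an exponential factor. The same hardness holds for counting composition series of a module over any fixed finite field.
\end{abstract}

\section{Introduction}

Let $X$ be a {\bf $d$-partite} simplicial complex: its vertices are divided into parts $T_1,\dots,T_d$, and each facet has one vertex in each part. Let $\mu$ be a distribution of full support on the facets. For a face $\tau$ of co-dimension at least 2, write $P_\tau$ for the random walk on the 1-skeleton of the link of $\tau$, where an edge is weighted by its probability under $\mu$ given $\tau$. The complex is {\bf connected} if all of these graphs are connected. The {\bf down-up walk} picks a uniformly random part and resamples its vertex given the other $d-1$ vertices.

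Following \cite{LLO25}, $(X,\mu)$ is a {\bf path} complex if fixing the vertex in one part makes the vertices on its two sides independent. It is a {\bf $\lambda$-top-link expander} if $\lambda_2(P_\tau)\le\lambda$ whenever $\tau$ has co-dimension 2. Our starting point is the following strengthening, for path complexes, of Oppenheim's trickle-down theorem \cite{Opp18}.

\begin{theorem}[\cite{LLO25}]\label{thm:llo}
In a connected $d$-partite path complex which is a $1/2$-top-link expander, every link has $\lambda_2(P_\tau)\le1/2$, and the down-up walk has spectral gap at least $\frac{4}{d(d+1)^2}$.
\end{theorem}

The same paper shows that local spectral expansion can fail above $1/2$. Its example has only $d+1$ facets, so sampling from it is trivial. This leaves open whether a different algorithm could go beyond $1/2$. We prove that none can, and we locate the transition for every pattern of top-link bounds.

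\begin{definition}[$R$-bounded complexes]
Let $R$ be a symmetric $d\times d$ matrix with zero diagonal and entries in $[0,1)$. A connected $d$-partite complex is {\bf $R$-bounded} if $\lambda_2(P_\tau)\le R(i,j)$ for every face $\tau$ that misses exactly the parts $T_i$ and $T_j$.
\end{definition}

Our hard instances come from a concrete family in which weights are easy to evaluate and the down-up walk is easy to run.

\begin{definition}[Layered Ising models]
An {\bf $R$-layered Ising model} has $N$ spins, divided into layers $V_1,\dots,V_d$, and a rational symmetric matrix $J$ with
\[
\sum_{b\in V_j}|J(a,b)|\le R(i,j)\qquad\text{for all $i,j$ and all $a\in V_i$}.
\]
The weight of $\sigma\in\{\pm1\}^N$ is $\exp(\frac12\sigma^\top J\sigma)$, and the partition function $Z$ is the sum of the weights. We regard the model as a $d$-partite complex with $T_i=\{\pm1\}^{V_i}$.
\end{definition}

These complexes are $R$-bounded (Lemma~\ref{lem:ising}).

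\begin{theorem}[Main]\label{thm:main}
Fix a matrix $R$ as above.
\begin{enumerate}
\item If $\lmax(R)<1$, the down-up walk on every $R$-bounded complex has spectral gap at least $(1-\lmax(R))/d$, and the partition function of $R$-layered Ising models has an FPRAS.
\item If $\lmax(R)>1$, there is $c>0$ such that approximating the partition function of an $R$-layered Ising model within a factor $e^{cN}$ is NP-hard. Unless $\mathsf{NP}=\mathsf{RP}$, no polynomial-time algorithm samples these models within total variation distance $1/2$.
\end{enumerate}
\end{theorem}

The new statement is part 2. Leake and Oveis Gharan \cite{LO25} proved a trickle-down theorem under the hypothesis of part 1, and the gap bound is a form of the classical angle criterion \cite{DJ02,Kas11}. We include its short proof because we use it again.

If $R$ is $\lambda$ times the adjacency matrix of a path, a layered Ising model is a path complex and $\lmax(R)=2\lambda\cos\frac{\pi}{d+1}$. This gives the following.

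\begin{corollary}[Threshold for Path Complexes]
Let $d\ge3$ and $\lambda_d^*=1/(2\cos\frac{\pi}{d+1})$. Consider connected $d$-partite path complexes which are $\lambda$-top-link expanders. For $\lambda<\lambda_d^*$, the spectral gap of the down-up walk is bounded below in terms of $d$ and $\lambda$. For $\lambda_d^*<\lambda<1$, approximate counting and sampling are hard in the sense of Theorem~\ref{thm:main}. In particular, every $\lambda>1/2$ is hard for some fixed $d$.
\end{corollary}

\subsection{Applications to Sampling and Counting}

The main examples in \cite{LLO25} are the complexes of chains of distributive and modular lattices. These are much more structured than layered Ising models, and they require separate reductions.

\subsubsection{Distributive Lattices}

Let $P$ be a poset with $N$ elements. The maximal chains in its lattice of downsets are its linear extensions $\ell:P\to[N]$. For an external field $\psi:P\to\mathbb{Q}_{>0}$, put
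\[
Z(P,\psi)=\sum_\ell\ \prod_{x\in P}\psi(x)^{N-\ell(x)}.
\]
The field is {\bf order-reversing} if $x<y$ implies $\psi(y)\le\psi(x)$. In that case \cite{LLO25} shows that Theorem~\ref{thm:llo} applies. We call $\psi$ {\bf $\eps$-almost order-reversing} if $\psi(y)\le(1+\eps)\psi(x)$ whenever $y$ covers $x$. The critical value of $\eps$ is $N^{-2+o(1)}$.

\begin{theorem}\label{thm:fields}
Consider $\eps$-almost order-reversing fields on posets with $N\ge3$ elements.
\begin{enumerate}
\item If $\eps\le2/N^2$, the down-up walk has spectral gap at least $2/N^3$, and $Z(P,\psi)$ has an FPRAS.
\item For any fixed $\delta>0$ and $\eps=N^{-2+\delta}$, it is NP-hard to approximate $Z(P,\psi)$ within a factor $e^N$.
\end{enumerate}
\end{theorem}

\subsubsection{Modular and Other Lattices}

For a finite lattice $\cS$, let $Z(\cS)$ be its number of maximal chains. Rapid mixing on these chains is proved in \cite{LLO25} for {\bf typical} modular lattices, a class defined by a condition on intervals of rank 3. That result cannot be extended to all modular lattices, by any algorithm. In fact, a single failure of distributivity leads to hardness once we take products and sublattices.

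For a fixed finite lattice $\cL$, the problem $\#\textsc{Chains}(\cL)$ takes a list of elements of $\cL^N$ and asks for $Z(\cS)$, where $\cS$ is the sublattice they generate.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
If $\cL$ is distributive, then $\#\textsc{Chains}(\cL)$ has an FPRAS. Otherwise, there is $c>0$ such that it is NP-hard to approximate within a factor $e^{cN}$.
\end{theorem}

The hard modular lattices in the proof are lattices of invariant subspaces. This yields a result about modules.

\begin{theorem}[Composition Series]\label{thm:modules}
For every prime power $q$ there is $c>0$ for which the following is NP-hard: given a list of $N\times N$ matrices over $\F_q$, approximate within a factor $e^{cN}$ the number of complete flags in $\F_q^N$ that all of them preserve. This holds even when one such flag is supplied.
\end{theorem}

\subsection{Discussion}

Encoding \textsc{Max-Cut} in the phases of a gadget is a method of Sly \cite{Sly10}. The closest precedent for Theorem~\ref{thm:main} is the result of Galanis, Kalavasis and Kandiros \cite{GKK24}, conjectured by Kunisky \cite{Kun24}, that Ising models become NP-hard when the spectral width of $J$ exceeds 1. Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV26} studied the critical window there, and Chen and Liu \cite{CL26} proved that their curvature condition for Hadamard products is computationally optimal. We use a mean-field gadget in this tradition, with couplings prescribed by $R$.

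The modular case of Theorem~\ref{thm:dichotomy} needs a different idea, since it has no weights and all maximal chains have the same length. We use the classical fact that a one-dimensional random walk is pinned by any positive reward at the origin \cite{Gia07}. An extra atom in each diagonal square of a grid supplies such a reward. Order relations between many copies of the grid then force the pinned copies to form an independent set in a given graph.

These results mark the limits of the method, and the positive statements are small extensions of known ones. We make no progress on the Neggers--Stanley conjecture, which \cite{LO25} names as a goal of this line of work. We also leave two questions open.
\begin{enumerate}
\item What is the complexity of sampling from general $R$-bounded complexes when $\lmax(R)=1$?
\item Can $N^{-2+\delta}$ in Theorem~\ref{thm:fields} be replaced by $C/N^2$?
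\end{enumerate}

\subsection{Organization}

Section~\ref{sec:prelim} lists the facts we use and proves the gap bound. Theorem~\ref{thm:main} is proved in Section~\ref{sec:partite}, and Theorem~\ref{thm:fields} in Section~\ref{sec:fields}. Section~\ref{sec:lattices} proves Theorems~\ref{thm:dichotomy} and~\ref{thm:modules}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hard Problems}

Logarithms are natural, and $\alpha(G)$ is the independence number of a graph $G$.

\begin{fact}[\cite{AK00,ALMSS98}]\label{fact:cut}
There is $\eta>0$ for which the following is NP-hard. Given an integer $k$ and an $n$-vertex graph of maximum degree at most 3, distinguish whether its maximum cut has size at least $k$ or at most $k-\eta n$.
\end{fact}

\begin{fact}[\cite{FGLSS96,ALMSS98}]\label{fact:is}
For every $B>1$ there are constants $c_1>Bc_0>0$ for which it is NP-hard to distinguish $n$-vertex graphs with $\alpha(G)\ge c_1n$ from those with $\alpha(G)\le c_0n$.
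\end{fact}

The PCP theorem gives this for some $B>1$. A fixed lexicographic power of $G$ gives it for every $B$, because both $\alpha(G)$ and $n$ are multiplicative.

\begin{fact}[\cite{Law78,LR78}]\label{fact:sched}
Given a poset $Q$ and integer weights $w_v\ge0$ in unary, it is NP-hard to compute the minimum of $\sum_v w_v\ell(v)$ over the linear extensions $\ell$ of $Q$.
\end{fact}

\subsection{Markov Chains and Mixing Time}

The down-up walk is reversible and positive semidefinite. If its spectral gap is $g$, then it comes within total variation distance $\xi$ of $\mu$ after $O(g^{-1}\log\frac1{\xi\mu_{\min}})$ steps. For self-reducible problems, polynomial-time approximate sampling gives an FPRAS \cite{JVV86}.

If $\tau$ has co-dimension 2, its link is a joint distribution of two vertices $F,G$. Then $\max\{\lambda_2(P_\tau),0\}$ is the norm of the operator $Ca=\E[a(F)\mid G]$ on functions of mean zero.

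\begin{lemma}[cf.\ \cite{DJ02,Kas11}]\label{lem:gap}
The down-up walk on an $R$-bounded complex has spectral gap at least $(1-\lmax(R))/d$.
\end{lemma}

\begin{proof}
Let $Q_if$ be $f$ minus its conditional expectation given the vertices outside $T_i$. Each $Q_i$ is an orthogonal projection, and the walk is $I-\frac1d\sum_iQ_i$. We claim that
\begin{equation}\label{eq:angle}
\langle Q_if,Q_jf\rangle\ge-R(i,j)\,\|Q_if\|\,\|Q_jf\|\qquad(i\ne j).
\end{equation}
By Cauchy--Schwarz it suffices to prove this in a single link, with free vertices $F\in T_i$ and $G\in T_j$. Up to an additive constant, write $f=a(F)+b(G)+g$, where $a,b$ have mean zero and $\E[g\mid F]=\E[g\mid G]=0$. Then $Q_if=g+a-Ca$ and $Q_jf=g+b-C^*b$. Put $a'=(I-C^*C)^{1/2}a$ and $b'=(I-CC^*)^{1/2}b$. Expanding gives
\[
\|Q_if\|^2=\|g\|^2+\|a'\|^2,\qquad
\|Q_jf\|^2=\|g\|^2+\|b'\|^2,\qquad
\langle Q_if,Q_jf\rangle=\|g\|^2-\langle Ca',b'\rangle .
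\]
Since $\|C\|\le R(i,j)$, this proves \eqref{eq:angle}.

Now let $L=\sum_iQ_i$. Summing \eqref{eq:angle} over pairs, we get
\[
\|Lf\|^2\ge(1-\lmax(R))\sum_i\|Q_if\|^2=(1-\lmax(R))\langle f,Lf\rangle .
\]
So each nonzero eigenvalue of $L$ is at least $1-\lmax(R)$. Connectivity makes the walk irreducible, so the kernel of $L$ consists of the constants.
\end{proof}

\section{The Threshold for Partite Complexes}\label{sec:partite}

In this section we prove Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:ising}
An $R$-layered Ising model is $R$-bounded, and it remains so after any set of spins is fixed.
\end{lemma}

\begin{proof}
Connectivity follows from full support. Condition on all layers except $V_i$ and $V_j$. Given $V_i$, the free spins of $V_j$ are independent, and spin $b$ equals $1$ with probability $(1+\tanh(J\sigma)_b)/2$. Flipping $a\in V_i$ changes this probability by at most $|J(a,b)|$. Coupling the spins one at a time shows that conditional expectation from either layer to the other multiplies Hamming Lipschitz constants by at most $R(i,j)$. Hence every nonconstant eigenfunction of $C^*C$ has eigenvalue at most $R(i,j)^2$.
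\end{proof}

Part 1 of the theorem follows from Lemmas~\ref{lem:gap} and~\ref{lem:ising}, with self-reduction by fixing spins.

For part 2, assume $\lmax(R)>1$. We may assume that $R$ is irreducible: keep a block that attains $\lmax(R)$, and put one isolated spin in each other layer. Choose $\theta<1$ and a rational, symmetric, irreducible matrix $S$ with $0\le S\le\theta R$ entrywise and $\lmax(S)>1$. Let $H(t)$ be the entropy of a $\pm1$ variable of mean $t$, and define
\[
\varphi(x)=\tfrac12x^\top Sx+\sum_{i=1}^dH(x_i),\qquad x\in[-1,1]^d.
\]

\begin{lemma}\label{lem:phases}
The function $\varphi$ has exactly two maximizers $\pm x^*$, and $x^*$ is entrywise positive.
\end{lemma}

\begin{proof}
Since $H'=-\operatorname{artanh}$, every maximizer is an interior point satisfying $x=\tanh(Sx)$. The Hessian at the origin is $S-I$, so the origin is not a maximizer.

If $x$ is a maximizer, so is its entrywise absolute value $|x|$. A nonzero nonnegative fixed point is positive by irreducibility. The equality $x^\top Sx=|x|^\top S|x|$ then forces all entries of $x$ to have the same sign.

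Finally, let $x,y$ be positive fixed points and $t=\min_ix_i/y_i$. If $t<1$, strict concavity of $\tanh$ gives $x\ge\tanh(tSy)>ty$ in every coordinate, which contradicts the choice of $t$. So $x\ge y$, and by symmetry $x=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Put $\varphi^*=\varphi(x^*)$ and $b=(x^*)^\top Sx^*>0$. Let $s(x)=1$ if $\sum_ix_i\ge0$, and $s(x)=-1$ otherwise. Take $\eta$ from Fact~\ref{fact:cut}. For all sufficiently small $\gamma>0$ and all $x,y\in[-1,1]^d$,
\begin{equation}\label{eq:edge}
\frac{\varphi(x)+\varphi(y)-2\varphi^*}{3}-\gamma\,x^\top Sy\ \le\ \gamma b\Big(\frac\eta3-s(x)s(y)\Big).
\end{equation}
Indeed, when $x$ and $y$ both lie in a small enough neighborhood of $\{\pm x^*\}$, this holds for every $\gamma$ by continuity. Otherwise the first term is at most a negative constant by Lemma~\ref{lem:phases}, while the other terms are $O(\gamma)$. Fix a rational $\gamma$ that satisfies \eqref{eq:edge} and $(1+3\gamma)\theta\le1$.

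Let $(G,k)$ be an instance from Fact~\ref{fact:cut}, with edge set $E$ and adjacency matrix $A$. For a large constant $m$, let $V_i=\{i\}\times[n]\times[m]$ and
\[
J\big((i,u,a),(j,v,a')\big)=\frac1m\,S(i,j)\,(I-\gamma A)(u,v).
\]
This is an $R$-layered Ising model with $N=dmn$ spins.

For a configuration, let $x_u(i)$ be the average of the $m$ spins $(i,u,\cdot)$. By the usual bounds on binomial coefficients, the total weight of configurations with averages $x=(x_u)_u$ lies between $(m+1)^{-dn}e^{m\Phi(x)}$ and $e^{m\Phi(x)}$, where
\[
\Phi(x)=\sum_u\varphi(x_u)-\gamma\sum_{uv\in E}x_u^\top Sx_v .
\]
The signs $s(x_u)$ define a cut of $G$. Call the configuration bad if this cut has size at most $k-\eta n$. Set $B=n\varphi^*+\gamma b(2k-|E|)$.

Sum \eqref{eq:edge} over the edges, using $\varphi\le\varphi^*$, the degree bound, and $|E|\le3n/2$. This gives $\Phi(x)\le B-\frac32\gamma b\eta n$ for bad configurations. There are $(m+1)^{dn}$ possible values of $x$. So for large $m$, the bad configurations have total weight at most
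\begin{equation}\label{eq:no}
\exp\big(m(B-\gamma b\eta n)\big).
\end{equation}

If $G$ has a cut of size at least $k$, set $x_u=\pm\tilde x$ according to that cut, where $\tilde x$ is an attainable vector of averages closest to $x^*$. Then $\Phi(x)\ge B-o(1)\,n$ as $m\to\infty$. So for a large constant $m$,
\begin{equation}\label{eq:yes}
Z\ge\exp\big(m(B-\tfrac12\gamma b\eta n)\big).
\end{equation}
If instead the maximum cut has size at most $k-\eta n$, every configuration is bad and $Z$ is at most \eqref{eq:no}. The two bounds differ by a factor $e^{\Omega(N)}$, and fixed rational approximations to $\varphi^*$ and $b$ suffice to tell the cases apart.

For sampling, note that in the first case a sample from $\mu$ is bad with probability $e^{-\Omega(n)}$. A sampler with error $1/2$ therefore finds a cut larger than $k-\eta n$ with probability $1/2-o(1)$. In the second case no such cut exists. Such a sampler would thus give $\mathsf{NP}=\mathsf{RP}$.
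\end{proof}

\section{Distributive Lattices with External Fields}\label{sec:fields}

We use the following result of \cite{LLO25}: the complex of chains of a distributive lattice is connected, it is a path complex under every external field, and it is a $1/2$-top-link expander when the field is order-reversing.

\begin{proof}[Proof of Theorem~\ref{thm:fields}, part 1]
Here $d=N-1$. Links that miss two non-consecutive ranks are product distributions. A link that misses two consecutive ranks corresponds to a convex three-element subposet $P'$, so the cover relations of $P'$ are cover relations of $P$. Its edges are the linear extensions $(x,y,z)$ of $P'$, with weights proportional to $\psi(x)^2\psi(y)$.

Let $h$ be the height function of $P'$, with minimal elements at height 0. Then $\psi'=(1+\eps)^{-h}\psi$ is order-reversing on $P'$. Since $h(x)=0$ and $h(y)\le1$, passing from $\psi'$ to $\psi$ multiplies each edge weight by a number in $[1,1+\eps]$. For a graph with edge weights $w$,
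\[
1-\lambda_2=\min_{f\text{ nonconstant}}\frac{\sum_{uv}w(uv)(f(u)-f(v))^2}{\min_t\sum_u\deg_w(u)(f(u)-t)^2}.
\]
It follows that $1-\lambda_2\ge\frac1{2(1+\eps)}$, and so $\lambda_2\le\frac{1+\eps}2$.

Since $\cos(\pi/N)\le1-4/N^2$, Lemma~\ref{lem:gap} bounds the spectral gap below by
\[
\frac{1-(1+\eps)\cos(\pi/N)}{N-1}\ge\frac2{N^3}.
\]
Finally, $Z(P,\psi)=\sum_{x\text{ minimal}}\psi(x)^{N-1}Z(P-x,\psi)$, and each $P-x$ satisfies the hypothesis again. So the problem is self-reducible and has an FPRAS.
\end{proof}

For hardness we stretch each element of a scheduling instance into a long chain, so that the field can rise slowly along it. Let $(Q,w)$ be an instance of Fact~\ref{fact:sched} with $n$ elements, maximum weight $W\ge1$, and optimum $\mathrm{OPT}$. Let $P=Q\times[m]$, where $(u,i)<(v,j)$ if $u<v$, or if $u=v$ and $i<j$. Define $\operatorname{cost}(\ell)=\sum_{v,j}w_v\,\ell(v,j)$. The next lemma is a standard exchange argument from scheduling theory.

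\begin{lemma}\label{lem:runs}
The minimum cost of a linear extension of $P$ is $m^2\,\mathrm{OPT}-\binom m2\sum_vw_v$.
\end{lemma}

\begin{proof}
Call a maximal block of consecutive positions with the same first coordinate a run. Choose an optimal extension with as few runs as possible.

Suppose some $v$ has two successive runs $I,I'$, separated by a block $D$ of total weight $w(D)$. Every element of $D$ is incomparable to all of $\{v\}\times[m]$, so we may swap $D$ with either run. These two swaps change the cost by
\[
|I|\,(w_v|D|-w(D))\qquad\text{and}\qquad-|I'|\,(w_v|D|-w(D)).
\]
One of these is non-positive, and both swaps reduce the number of runs. This is a contradiction.

So each $v$ has a single run, and the runs are ordered by a linear extension of $Q$. The positions in the $k$-th run sum to $km^2-\binom m2$, which gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}, part 2]
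We may assume that $\delta\le1$ is rational. For an integer $r$ chosen below, let $m=2n^2W^2r$, $N=nm$, and $\eps_0=1/\lceil N^{2-\delta}\rceil$. Define
\[
\vartheta(v,j)=\min\{j,rw_v\},\qquad\psi=(1+\eps_0)^{\vartheta}.
\]
Along any cover relation $\vartheta$ increases by at most 1, so $\psi$ is $\eps_0$-almost order-reversing.

For every linear extension $\ell$,
\[
0\le r\cdot\operatorname{cost}(\ell)-\sum_{x\in P}\vartheta(x)\ell(x)\le n(rW)^2N=\tfrac12rm^2 .
\]
There are at most $N^N$ linear extensions. By Lemma~\ref{lem:runs}, there is thus an easily computed number $A$ such that
\[
0\le\log Z(P,\psi)-\big(A-\Lambda\cdot\mathrm{OPT}\big)\le\tfrac12\Lambda+N\log N,
\qquad\text{where }\Lambda=rm^2\log(1+\eps_0).
\]
Moreover, $\Lambda\ge N^{1+\delta}/(8n^5W^2)$. Take $r$ to be a sufficiently large polynomial in $n$ and $W$, so that $\Lambda/2>N\log N+2N$. Then an approximation of $\log Z(P,\psi)$ with additive error $N$ determines the integer $\mathrm{OPT}$.
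\end{proof}

\section{Non-Distributive Lattices}\label{sec:lattices}

We describe sublattices by rules of a simple form. For a finite lattice $\cL$, a {\bf rule} on $z\in\cL^N$ is an implication
\[
z_i\not\le x\ \Longrightarrow\ z_j\ge y,
\]
where $x,y\in\cL$ and $i,j\in[N]$. We allow $i=j$.

\begin{lemma}\label{lem:rules}
The solutions of a set of rules form a sublattice of $\cL^N$ that contains $\hat0$ and $\hat1$. For fixed $\cL$, generators of this sublattice can be computed in polynomial time.
\end{lemma}

\begin{proof}
If the meet of two solutions satisfies the premise of a rule, then both solutions do. If their join does, then at least one of them does. In either case the conclusion holds. The tuples $\hat0$ and $\hat1$ clearly satisfy every rule.

For each $i$ and $x$, the least solution $g_{i,x}$ with $i$-th entry at least $x$ can be found by repeatedly replacing $z_j$ by $z_j\vee y$ in a violated rule. Every solution $z$ equals $\bigvee_ig_{i,z_i}$.
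\end{proof}

\subsection{Modular Lattices}

Fix a prime power $q$, and let $M_{q+1}$ be the lattice of subspaces of $\F_q^2$. It consists of $0$, $1$, and $q+1$ atoms. Name two of the atoms $a$ and $b$.

Given a graph $G$ on $[n]$, put $\Delta=n^2$, $m=n\Delta$ and $T=2nm$. Let $\cS_G$ be the lattice of arrays $(z_{v,i})\in M_{q+1}^{[n]\times[m]}$ that obey the following rules:
\begin{align*}
\text{(A)}\quad&z_{v,i+1}\not\le b\ \Rightarrow\ z_{v,i}\ge a&&\text{for }i<m,\\
\text{(B)}\quad&z_{v,i+1}\not\le a\ \Rightarrow\ z_{v,i}\ge b&&\text{for }i<m,\\
\text{(C)}\quad&z_{v,i}\not\le a\ \Rightarrow\ z_{u,\min\{i+\Delta,m\}}\ge a&&\text{for each neighbor $u$ of $v$},\\
\text{(D)}\quad&z_{v,i}\not\le b\ \Rightarrow\ z_{v,i}\ge a&&\text{for }i>m-\Delta.
\end{align*}

By (A) and (B), each row $z_v$ has one of two forms.
\begin{itemize}
\item A {\bf grid point} $(s,t)$: all entries lie in $\{0,a,b,1\}$, exactly the first $s$ entries are at least $a$, and exactly the first $t$ entries are at least $b$.
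\item A {\bf shortcut} at $i$: the row is $(1,\dots,1,c,0,\dots,0)$, with an atom $c\notin\{a,b\}$ in position $i$. By (D), this requires $i\le m-\Delta$.
\end{itemize}
A {\bf step} replaces one entry by an element that covers it. Steps move a row from $(s,t)$ to $(s+1,t)$ or $(s,t+1)$, from $(i-1,i-1)$ to one of the $q-1$ shortcuts at $i$, or from such a shortcut to $(i,i)$.

Moving all rows to $(m,0)$ and then all rows to $(m,m)$ gives a chain of $T$ steps in $\cS_G$. The lattice $\cS_G$ is modular, so all of its maximal chains have length $T$. They are therefore exactly the sequences of steps from $\hat0$ to $\hat1$ that stay in $\cS_G$.

We first count the paths of a single row. Let $\omega_k$ be the number of paths from $(0,0)$ to $(k,k)$ when all shortcuts are available.

\begin{lemma}[Pinning]\label{lem:pin}
There are constants $\rho>1$ and $C\ge1$, depending only on $q$, such that $\omega_k=(2\rho)^{2k-o(k)}$, and at most $C(2\rho)^s$ paths of $s$ steps start from any given row.
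\end{lemma}

\begin{proof}
The sequence $\omega_k$ is supermultiplicative and at most $(q+1)^{2k}$. By Fekete's lemma, $\omega_k^{1/2k}$ converges to its supremum, which we call $2\rho$.

The generating function for first returns to the diagonal is
\[
f(x)=(q-1)x+1-\sqrt{1-4x}.
\]
Since $f(1/4)>1$, the series $\sum_k\omega_kx^k=\sum_jf(x)^j$ diverges at some $x<1/4$. Hence $\rho>1$.

A row has at most two available steps unless it is a diagonal grid point, where it has at most $q+1$. Split each path that meets a diagonal grid point at its first and last such visits. The number of paths of $s$ steps is then at most
\[
2^s+(q+1)\sum_{s_1,s_2\ge0}2^{s_1+s_2}(2\rho)^{s-s_1-s_2}\le C(2\rho)^s.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
As $n\to\infty$, uniformly in $G$,
\[
\frac{\alpha(G)}n\log\rho-o(1)\ \le\ \frac{\log Z(\cS_G)}T-\log(2n)\ \le\ \frac{\alpha(G)}n(\rho-1)+o(1).
\]
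\end{lemma}

\begin{proof}
Write $\alpha=\alpha(G)$.

{\bf Upper bound.} Cut a maximal chain into epochs of $\Delta$ steps. For one epoch, let $U$ be the set of rows that are at a shortcut at some moment of the epoch, including its endpoints.

We claim that $U$ is independent in $G$. Suppose that adjacent rows $u$ and $v$ visit shortcuts at $j$ and $i$ respectively, with $j\le i$. At the moment of its visit, row $u$ has exactly $j-1$ entries that are at least $a$. At the moment of the visit by $v$, it has at least $i+\Delta$ such entries, by (C) and because $i\le m-\Delta$. These two moments are more than $\Delta$ steps apart, which is a contradiction.

Given the start of the epoch, we specify the epoch by choosing $U$, the row that moves at each step, and the path of each row. A row that makes $s$ steps has at most $2^s$ paths if it is outside $U$, and at most $C(2\rho)^s$ paths otherwise. So the number of possibilities is at most
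\[
2^nC^n\big(2n+2(\rho-1)\alpha\big)^\Delta .
\]
Multiply over the $T/\Delta$ epochs. The bound follows from $n=o(\Delta)$ and $\log(1+x)\le x$.

{\bf Lower bound.} Let $I$ be a maximum independent set. For $2\le t\le n-2$, let $z^{(t)}$ be the array whose rows in $I$ are at $(t\Delta,t\Delta)$, and whose other rows are at $((t+2)\Delta,(t-2)\Delta)$. To pass from $z^{(t)}$ to $z^{(t+1)}$, let each row in $I$ follow any of its $\omega_\Delta$ paths, let each other row follow any of its $\binom{2\Delta}\Delta$ paths without shortcuts, and interleave the rows arbitrarily.

Rules (A), (B) and (D) hold throughout. To check (C), let $u,v$ be adjacent and suppose $z_{v,i}\not\le a$.
\begin{itemize}
\item If $u\notin I$, then $i\le(t+1)\Delta$, and the first $(t+2)\Delta$ entries of row $u$ are at least $a$.
\item If $u\in I$, then $v\notin I$. So $i\le(t-1)\Delta$, and the first $t\Delta$ entries of row $u$ are at least $a$.
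\end{itemize}
Thus (C) holds in both cases.

There are $(2n\Delta)!/((2\Delta)!)^n\ge n^{2n\Delta}/(2n\Delta+1)^n$ interleavings. By Lemma~\ref{lem:pin}, each of the $n-4$ stages can therefore be carried out in at least
\[
\exp\Big(2n\Delta\Big(\log(2n)+\frac\alpha n\log\rho-o(1)\Big)\Big)
\]
ways. Different choices extend to different maximal chains. Since $2n\Delta(n-4)=(1-4/n)T$, the bound follows.
\end{proof}

\begin{corollary}\label{cor:modular}
There is $c>0$ such that approximating $Z(\cS_G)$ within a factor $e^{cT}$ is NP-hard.
\end{corollary}

\begin{proof}
Apply Fact~\ref{fact:is} with $B=(\rho-1)/\log\rho$. Then $c_1\log\rho>c_0(\rho-1)$, so Lemma~\ref{lem:count} separates the two cases by a factor $e^{\Omega(T)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modules}]
Write $\F_q^T$ as a direct sum of $nm$ planes, one for each entry of the array. Include in the list the projection onto each plane. Then every invariant subspace is a direct sum of subspaces of the planes, so it is an array $z$.

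Each of the rules (A)--(D) has the form $z_i\not\le x\Rightarrow z_j\ge y$, where $x,y$ are atoms. For each rule, include a rank-one matrix that maps plane $i$ to plane $j$ with kernel $x$ and image $y$, and that vanishes on the other planes. An array is invariant under this matrix exactly when it obeys the rule.

The lattice of invariant subspaces is therefore $\cS_G$. Its maximal chains have length $T$, so they are the invariant complete flags, and we exhibited one of them above. Now apply Corollary~\ref{cor:modular}.
\end{proof}

\subsection{Non-Modular Lattices}

The pentagon $N_5$ consists of the two chains $0<a<a'<1$ and $0<b<1$. Its maximal chains have different lengths, which makes the reduction simpler.

\begin{lemma}\label{lem:pentagon}
It is NP-hard to approximate $\#\textsc{Chains}(N_5)$ within a factor $e^N$.
\end{lemma}

\begin{proof}
Given a graph $G$ on $[n]$, define $\cS\subseteq N_5^n$ by the rules $z_v\not\le b\Rightarrow z_u\ge b$, for all ordered pairs of adjacent vertices. We claim that the longest chain in $\cS$ has length $h=2n+\alpha(G)$.

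Along a chain, each coordinate changes at most three times, and at most twice unless it takes the value $a$. Once $z_v=a$, each neighbor $u$ has $z_u\ge b$, so it cannot equal $a$ then or later. The coordinates that take the value $a$ thus form an independent set, and the length is at most $2n+\alpha(G)$.

Conversely, let $I$ be independent. First raise the coordinates outside $I$ to $b$. Next raise those in $I$ through $a$ and $a'$ to $1$. Finally raise the remaining coordinates to $1$. This is a chain in $\cS$ of length $2n+|I|$, which proves the claim.

A maximal chain of $\cS$ is determined by the first time that $z_v\ge x$, for each $v\in[n]$ and $x\in N_5$. So $Z(\cS)\le(3n+1)^{5n}$. The maximal chains of $\cS^k$ are the interleavings of $k$ maximal chains of $\cS$. Hence
\[
(k!)^h\le Z(\cS^k)\le Z(\cS)^k\,k^{kh},
\qquad\text{and so}\qquad
\log Z(\cS^k)=kh\log k+O(kn\log n).
\]
The lattice $\cS^k$ is defined by rules on $N=kn$ coordinates. Take $k$ to be a large constant power of $n$. Then the two cases of Fact~\ref{fact:is} give values of $\log Z(\cS^k)$ that differ by $\Omega(N\log n)$.
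\end{proof}

\subsection{The Dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that $\cL$ is distributive, and embed it in $\{0,1\}^r$. The generators then become vectors in $\{0,1\}^{rN}$. Discard the coordinates that are constant on the generators, and identify coordinates that agree on all of them. Order the remaining coordinates by $i\le j$ if $g_i\ge g_j$ for every generator $g$. By Birkhoff's representation theorem, the generated sublattice is the lattice of downsets of this poset. Its maximal chains are the linear extensions of the poset, and these have an FPRAS \cite{DFK91,KK91}.

Suppose that $\cL$ is not distributive. By the theorem of Dedekind and Birkhoff, it has a sublattice isomorphic to $M_3$ or $N_5$. A sublattice of a power of $M_3$ or $N_5$ is then a sublattice of the same power of $\cL$, and the number of its maximal chains does not depend on the embedding. Lemma~\ref{lem:rules} supplies generators. The result follows from Corollary~\ref{cor:modular} with $q=2$, or from Lemma~\ref{lem:pentagon}.
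\end{proof}

\end{document}
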